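\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{singlequestion}{Question}

\newcommand{\rc}{\mathrm{RC}}
\newcommand{\levcol}[2]{\mathrm{Col}(#1,{<}#2)}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title{A Simpler Proof of the Consistency of\\ Global Rado's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eskew and Mohammadpour answered a question of Todor\v{c}evi\'c by forcing
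Rado's Conjecture at all regular cardinals from a proper class of
supercompact cardinals. We give a simpler proof, which uses no absorption
theorem and lifts no embedding through the tail of the iteration.
\end{abstract}

\section{Introduction}

\emph{Rado's Conjecture} ($\rc$) began as a compactness statement for the
chromatic number of interval graphs~\cite{Rado}. Todor\v{c}evi\'c~\cite{Tod83}
translated it into a reflection principle for trees and proved it consistent.
It has since been found to have many strong consequences, such as the Singular
Cardinal Hypothesis; see the survey~\cite{Tod11}. We work with the tree form.
Throughout, $\lambda$ is a regular uncountable cardinal, and subtrees are
closed downwards.

\begin{definition}[Todor\v{c}evi\'c \cite{Tod85}]
A tree $T$ of height at most $\lambda$ is \emph{special} (relative to
$\lambda$) if there is a map $f$ sending each non-minimal node to one of its
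predecessors, such that each fibre of $f$ can be covered by fewer than
$\lambda$ antichains.
\end{definition}

\begin{definition}[Todor\v{c}evi\'c \cite{Tod83}]
$\rc(\lambda)$ holds if each non-special tree of height $\lambda$ contains a
non-special subtree whose size and height are both $\lambda$.
\end{definition}

The indexing follows~\cite{EM}, so $\rc$ is $\rc(\omega_1)$. There is nothing
to ask at $\omega$, where the immediate predecessor map makes every tree
special. A single instance of the principle is obtained by a single collapse.

\begin{theorem}[Todor\v{c}evi\'c \cite{Tod83}]
If $\lambda$ is a successor cardinal and $\kappa>\lambda$ is supercompact,
then $\levcol{\lambda}{\kappa}$ forces $\rc(\lambda)$.
\end{theorem}

\begin{singlequestion}[Todor\v{c}evi\'c \cite{Tod24}]
Can $\rc(\lambda)$ hold at all successor cardinals $\lambda$ at once?
\end{singlequestion}

Eskew and Mohammadpour gave the following answer, which we reprove.

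\begin{mainthm}[Eskew--Mohammadpour \cite{EM}]
If the supercompact cardinals form a proper class, then some class forcing
extension satisfies $\rc(\lambda)$ for all regular uncountable~$\lambda$.
\end{mainthm}

As in~\cite{EM}, we iterate L\'evy collapses, and the difficulty is that the
tail $\QQ$ of the iteration adds new trees of height $\lambda$ after
$\rc(\lambda)$ has been forced. The proof in~\cite{EM} absorbs $\QQ$ into a
larger collapse by McAloon's Lemma and a chain of forcing equivalences. It
lifts a supercompactness embedding through the collapse, lifts it again
through $\QQ$ using a master condition, and then applies Todor\v{c}evi\'c's
lemma that closed forcing specializes no tree.

Our argument applies the embedding before forcing with $\QQ$, to a statement
about descending $\lambda$-sequences in $\QQ$ that is immediate from closure.
One recursion along the tree then finishes the proof. McAloon's Lemma, the
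forcing equivalences, the second lifting and directed closure are not used.
We also let stage $\alpha$ of the iteration attend to whichever cardinal is
$\aleph_\alpha$ at that point. This makes it unnecessary to determine which
cardinals survive at limit stages.

Several ingredients have precedents. The recursion is modelled on the proof
of Todor\v{c}evi\'c's lemma~\cite{Tod83}. The device of adding a descending
sequence generically, and noting that its approximations inside a given generic
filter form a closed poset, appears in K\"onig~\cite[Lemma~12]{Kon07}, where it
is combined with absorption. The case $\lambda=\omega_1$ of our
Theorem~\ref{step} follows from \cite[Theorem~25]{Kon07}, since K\"onig's Game
Reflection Principle implies $\rc$~\cite{Kon04}. For directed closed forcing,
that case is also noted in~\cite{LHR}. None of these results is used below.

Section~\ref{basics} contains the preliminaries. Section~\ref{closed} treats
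one cardinal, and Section~\ref{global} deduces the Main Theorem.

\section{Basics}\label{basics}

Our reference for forcing and large cardinals is~\cite{Jech}. We write $q\le p$
when $q$ is stronger than $p$. A poset is \emph{$\mu$-closed} if its descending
sequences of length less than $\mu$ have lower bounds. Such a poset adds no
sequences of ground model elements of length less than $\mu$. Moreover, fewer
than $\mu$ members of a generic filter always have a lower bound in that
filter: intersect, over these members $p$, the dense open sets
$\{q: q\le p\text{ or }q\perp p\}$.

We write $s\sqsubset t$ if the sequence $s$ is a proper initial segment of $t$.
For a set $X$ of nonzero ordinals, $\mathrm{Col}(\lambda,X)$ is the product,
with supports of size less than $\lambda$, of the trees $\xi^{<\lambda}$ for
$\xi\in X$. It is $\lambda$-closed, with coordinatewise unions as lower bounds.
We put $\levcol{\lambda}{\kappa}=\mathrm{Col}(\lambda,[1,\kappa))$. For
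inaccessible $\kappa>\lambda$, this poset is contained in $V_\kappa$ and forces
$\kappa=\lambda^+$.

We use the L\'evy--Solovay theorem, that a supercompact $\kappa$ stays
supercompact after forcing of size less than $\kappa$, and the following
standard properties of iterations.

\begin{fact}\label{iteration}
Let $\langle\PP_\alpha,\dot\QQ_\alpha:\alpha\in\mathrm{Ord}\rangle$ be an
iteration with inverse limits at all limit stages. Let $G$ be generic for
$\PP=\bigcup_\alpha\PP_\alpha$, and put $G_\alpha=G\cap\PP_\alpha$.
\begin{enumerate}
\item For $\alpha\le\beta$, $V[G_\beta]$ is an extension of $V[G_\alpha]$ by
the \emph{tail} $\PP_{\alpha,\beta}$, the iteration of the $\dot\QQ_\gamma$ for
$\alpha\le\gamma<\beta$. If $\mu$ is regular in $V[G_\alpha]$ and these
iterands are forced to be $\mu$-closed, then the tail is $\mu$-closed
\cite[Chapter~21]{Jech}.
\item Suppose that for arbitrarily large $\mu$, all sufficiently large
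$\PP_\alpha$ force that $\mu$ is regular and that every $\PP_{\alpha,\beta}$ is
$\mu$-closed. Then $V[G]=\bigcup_\alpha V[G_\alpha]$ satisfies \textsf{ZFC}.
(Such iterations are called progressively closed in~\cite{Reitz}.)
\end{enumerate}
\end{fact}

It is convenient to express specialness by maps into one fixed tree, in the
spirit of Kurepa's characterization, for $\omega_1$, by maps into the
rationals. Let $U_\lambda$ consist of the sequences
$\langle(a_i,b_i,m_i):i\le\delta\rangle$ of triples of ordinals below
$\lambda$, with $\delta<\lambda$, such that
\[
a_i<i,\qquad b_i<m_{a_i},\qquad (a_k,b_k)\ne(a_i,b_i)
\qquad\text{whenever }0<i\le\delta\text{ and }0<k<i.
\]
This set is unchanged by $\lambda$-closed forcing. A map $e$ from a partial
order into $U_\lambda$ is \emph{increasing} if $s<t$ implies
$e(s)\sqsubset e(t)$.

\begin{lemma}\label{universal}
A tree $T$ of height at most $\lambda$ is special if and only if there is an
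increasing map $e:T\to U_\lambda$.
\end{lemma}

\begin{proof}
Let $f$ witness that $T$ is special, and partition each $f^{-1}\{r\}$ into
antichains $A_{r,b}$ for $b<m(r)$, where $m(r)<\lambda$. Label a minimal node
$t$ with $(0,0,m(t))$, and a node $t\in A_{r,b}$ with $(\hgt(r),b,m(t))$. The
map sending $t$ to the sequence of labels along $\{s:s\le t\}$ is an
increasing map into $U_\lambda$.

Conversely, let $e$ be increasing. By induction, $e(t)$ has an entry at
position $\hgt(t)$; call it $(a(t),b(t),m(t))$. For $s\le t$, the triple of $s$
is then the entry of $e(t)$ at position $\hgt(s)$. For non-minimal $t$, let
$f(t)$ be the predecessor of $t$ of height $a(t)$. By the definition of
$U_\lambda$, the sets $\{t:f(t)=r,\ b(t)=b\}$ for $b<m(r)$ are antichains
covering $f^{-1}\{r\}$.
\end{proof}

A tree of height less than $\lambda$ is special, as one sees by sending each
non-minimal node to the minimal node below it. So $\rc(\lambda)$ says that a
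tree of height $\lambda$ is special as soon as all its subtrees of size at most
$\lambda$ are.

\section{Rado's Conjecture and closed forcing}\label{closed}

\begin{theorem}\label{step}
Let $\kappa>\lambda$ be supercompact, and let $G$ be
$\levcol{\lambda}{\kappa}$-generic over $V$. If $\QQ$ is $\lambda^+$-closed in
$V[G]$ and $H$ is $\QQ$-generic over $V[G]$, then $\rc(\lambda)$ holds in
$V[G][H]$.
\end{theorem}

\begin{proof}
Let $T\in V[G][H]$ be a tree of height $\lambda$ whose subtrees of size at most
$\lambda$ are all special. We shall find an increasing map from $T$ into
$U=U_\lambda$.

Take the nodes of $T$ to be ordinals below some $\gamma$, and then replace each
node $t$ by the enumeration of $\{s:s\le_T t\}$ in the tree order. Thus $T$
becomes a subset of $\gamma^{<\lambda}$, a set which lies in $V$, and its order
becomes $\sqsubset$. Fix a $\QQ$-name $\dot T$ for $T$. Apply
Lemma~\ref{universal} to downward closures and restrict $\QQ$ below a condition
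in $H$. We may then assume that $\QQ$ forces:
\begin{equation}\label{small}
\text{every subset of $\dot T$ of size at most $\lambda$ has an increasing map
into $U$.}
\end{equation}

In $V[G]$, choose a cardinal $\theta\ge\kappa$ and a list
$L=\langle(q_\xi,t_\xi):\xi<\theta\rangle$, possibly with repetitions, of all
pairs $(q,t)\in\QQ\times\gamma^{<\lambda}$ such that $q\Vdash t\in\dot T$. From
any sequence $g$ of ordinals below $\theta$ we greedily select a descending
sequence of conditions. That is, we define $I(g)\subseteq\mathrm{dom}(g)$
recursively by
\[
i\in I(g)\iff q_{g(i)}\le q_{g(k)}\text{ for all }k\in I(g)\cap i.
\]
Note that $I(g{\restriction}\delta)=I(g)\cap\delta$. A \emph{colouring} of $g$
is a map $c:I(g)\to U$ such that, for all $i,k\in I(g)$,
\[
t_{g(k)}\sqsubset t_{g(i)}\implies c(k)\sqsubset c(i).
\]

In $V[G]$, every $g:\lambda\to\theta$ has a colouring. Indeed, the selected
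conditions have a lower bound, and it forces that
$Y=\{t_{g(i)}:i\in I(g)\}$ is a subset of $\dot T$. By~\eqref{small}, it forces
that there is an increasing $e:Y\to U$. As $\QQ$ adds no $\lambda$-sequences,
such an $e$ exists in $V[G]$, and we put $c(i)=e(t_{g(i)})$.

Supercompactness extends this to a generic $g$. Let $j:V\to M$ be elementary
with critical point $\kappa$, with $j(\kappa)>\theta$ and
${}^\theta M\subseteq M$. Then
\[
j(\levcol{\lambda}{\kappa})=\levcol{\lambda}{\kappa}\times\EE,
\qquad\text{where }\EE=\mathrm{Col}(\lambda,[\kappa,j(\kappa))).
\]
Let $\dot g$ name the function from $\lambda$ to $\theta$ that $\EE$ adds at
coordinate $\theta$. Forcing with $\EE$ is always meant over $V[G]$.

\begin{claim}\label{generic}
$\EE$ forces that $\dot g$ has a colouring.
\end{claim}

\begin{proof}
Let $K$ be $\EE$-generic and $g=\dot g^K$. Since $j$ fixes each member of $G$,
it extends to an elementary $j:V[G]\to M[G\times K]$. The sequence $j\circ g$
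lies in $M[G\times K]$, because $j{\restriction}\theta\in M$. Also
$j(\lambda)=\lambda$ and $j(U)=U$, as $U\in V_\kappa$. By elementarity,
$j\circ g$ has a colouring $c$, with values in $U$, with respect to the list
$j(L)$. The entry of $j(L)$ at $j(\xi)$ is $(j(q_\xi),j(t_\xi))$, and
\[
q_\xi\le q_\eta\iff j(q_\xi)\le j(q_\eta),\qquad
t_\xi\sqsubset t_\eta\iff j(t_\xi)\sqsubset j(t_\eta).
\]
Hence the same positions are selected from $j\circ g$ as from $g$, and $c$ is a
colouring of $g$.
\end{proof}

Fix an $\EE$-name $\dot c$ for a colouring of $\dot g$. Say that $p\in\EE$
\emph{gives $t$ the colour $u\in U$} if $p$ forces that some $i\in I(\dot g)$
has $t_{\dot g(i)}=t$ and $\dot c(i)=u$. Let
\[
D(p)=\{q_{p(\theta)(i)}:i\in I(p(\theta))\}
\]
be the set of conditions selected from the sequence $p(\theta)$. In $V[G][H]$,
call $p$ \emph{good} if $D(p)\subseteq H$. The trivial condition is good. The
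union of a descending sequence of fewer than $\lambda$ good conditions belongs
to $\EE$, since no such sequences have been added to $V$. It is good because
$I(g{\restriction}\delta)=I(g)\cap\delta$.

\begin{claim}\label{extend}
If $p$ is good and $t\in T$, then some good $p'\le p$ gives $t$ a colour.
\end{claim}

\begin{proof}
Take $q\in H$ which is below all of $D(p)$ and forces $t\in\dot T$. In $V[G]$,
let $A$ be the set of conditions that are lower bounds of $D(p')$ for some
$p'\le p$ giving $t$ a colour. If $H$ meets $A$, then the corresponding $p'$ is
good. So it suffices to show that $A$ is dense below $q$.

Given $r\le q$, pick $\xi$ with $(q_\xi,t_\xi)=(r,t)$, and append $\xi$ to
$p(\theta)$, say at position $i$. This position is selected, since $r$ is below
all of $D(p)$. Extend further to a condition $p'$ deciding $\dot c(i)$. Then
$p'$ gives $t$ a colour. The set $D(p')$ contains $r$ and is enumerated by a
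descending sequence of length less than $\lambda$. It therefore has a lower
bound, which is a member of $A$ below $r$.
\end{proof}

In $V[G][H]$, we choose good conditions $p_t$ and colours $u_t$ by recursion on
$t\in T$. The union of the $p_s$ for the predecessors $s$ of $t$ is good. By
Claim~\ref{extend}, it has a good extension $p_t$ giving $t$ some colour $u_t$.
If $s\sqsubset t$ are nodes of $T$, then $p_t\le p_s$, so $p_t$ gives $s$ the
colour $u_s$ and $t$ the colour $u_t$. As $\dot c$ is forced to be a colouring,
$u_s\sqsubset u_t$. Thus $t\mapsto u_t$ is increasing, and $T$ is special by
Lemma~\ref{universal}.
\end{proof}

\section{Global Rado's Conjecture}\label{global}

It remains to iterate Theorem~\ref{step}.

\begin{theorem}
If the supercompact cardinals form a proper class, then some class forcing
extension satisfies $\rc(\lambda)$ for all regular uncountable $\lambda$.
\end{theorem}

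\begin{proof}
We define an iteration with inverse limits at all limit stages, using the
notation of Fact~\ref{iteration}. Given $\PP_\alpha$, let $\kappa_\alpha$ be
the least supercompact cardinal above $\alpha$ and $|\PP_\alpha|$, and write
$\lambda_\alpha=\aleph_\alpha^{V[G_\alpha]}$. In $V[G_\alpha]$, the cardinal
$\kappa_\alpha$ is still supercompact, and so exceeds $\lambda_\alpha$. There
we put
\[
\QQ_\alpha=
\begin{cases}
\levcol{\lambda_\alpha}{\kappa_\alpha}
 &\text{if $\lambda_\alpha$ is regular and uncountable,}\\
\text{the trivial poset}&\text{otherwise.}
\end{cases}
\]
Forcing creates no cardinals, so $\lambda_\gamma\ge\lambda_\alpha$ whenever
$\gamma\ge\alpha$. Fact~\ref{iteration}(1) therefore gives:
\begin{equation}\label{tails}
\text{in $V[G_\alpha]$, every $\PP_{\alpha,\beta}$ is $\mu$-closed for every
regular $\mu\le\lambda_\alpha$.}
\end{equation}
If stage $\alpha$ is nontrivial, as every successor stage is, then
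$\lambda_{\alpha+1}=\kappa_\alpha$. By~\eqref{tails}, $\kappa_\alpha$ then
stays regular, and all tails starting after $\alpha$ are
$\kappa_\alpha$-closed. So $V[G]$ satisfies \textsf{ZFC} by
Fact~\ref{iteration}(2).

Let $\lambda=\aleph_\alpha^{V[G]}$ be regular and uncountable in $V[G]$.
By~\eqref{tails}, the models $V[G_\alpha]$ and $V[G]$ have the same cardinals
up to and including $\lambda_\alpha$. Hence $\lambda=\lambda_\alpha$. This
cardinal is regular in the smaller model $V[G_\alpha]$, so
$\QQ_\alpha=\levcol{\lambda}{\kappa_\alpha}$, and the tails
$\PP_{\alpha+1,\beta}$ are $\lambda^+$-closed in $V[G_{\alpha+1}]$.
Theorem~\ref{step}, with ground model $V[G_\alpha]$, now shows that
$\rc(\lambda)$ holds in $V[G_\beta]$ for all $\beta>\alpha$.

Finally, let $T$ be a non-special tree of height $\lambda$ in $V[G]$. It
belongs to $V[G_\beta]$ for some $\beta>\alpha$ and is non-special there. So in
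$V[G_\beta]$ it has a non-special subtree $S$ of size and height $\lambda$. The
later stages add no $\lambda$-sequences, and hence no map from $S$ into
$U_\lambda$. By Lemma~\ref{universal}, $S$ is non-special in $V[G]$.
\end{proof}

\end{document}
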